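\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tX}{\tilde X}
\newcommand{\tp}{\tilde\psi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Optimal Sobolev embeddings for H\"ormander vector fields with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove first order embeddings into Lorentz, H\"older and Hansson--Brezis--Wainger spaces for an arbitrary system of smooth H\"ormander vector fields with drift and for every $1\le p<\infty$. The target spaces are optimal. The domain contains both the intrinsic Sobolev--Slobodeckij space of Pascucci and Pesce and the kinetic energy space. For Kolmogorov operators the embeddings are global and need no homogeneity assumption. In particular, the kinetic Sobolev inequality holds at the endpoint $p=1$, in the sharp Lorentz form. The endpoint is reached by a duality argument with Lipschitz test functions.
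\end{abstract}

\section{Introduction}

The subject of this paper is the first order Sobolev embedding theorem for smooth vector fields $X_0,X_1,\dots,X_m$ on an open set $\Omega\subseteq\R^n$, $n\ge2$, under the sole condition
\begin{equation}\label{horm}
 \operatorname{rank\,Lie}(X_0,X_1,\dots,X_m)=n .
\end{equation}
As in the operator $\sum_{i=1}^m X_i^2-X_0$, the fields $\nabla_X=(X_1,\dots,X_m)$ count as first order derivatives and the drift $X_0$ as a second order one. Our guiding example is the Kolmogorov system on $\R^{N+1}$,
\begin{equation}\label{kolm}
 X_0=Y=\p_t+\langle Bx,\nabla_x\rangle,\qquad X_i=\p_{x_i},\quad i=1,\dots,d,
\end{equation}
with $B$ a constant matrix. It includes the Langevin model $Y=\p_t+v\cdot\nabla_x$, $\nabla_X=\nabla_v$, in the variables $(t,x,v)\in\R^{1+2d}$.

Without drift, sharp Sobolev inequalities are known for general H\"ormander fields: see \cite{CCL} and its references. With drift, one has to decide what half a derivative along $X_0$ means, and two choices are in use.

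Pascucci and Pesce \cite{PP} measure it by a Slobodeckij seminorm $[u]_{Y,\frac12,p}$ along the flow of $Y$. Adapting a method of Tartar \cite{Tartar}, they embed the resulting space $W^{1,p}_B$ into Lorentz and H\"older spaces and obtain exponential integrability in the critical case \cite[Theorem 1.1]{PP}. Their theorem concerns \eqref{kolm} and assumes that the system is homogeneous under a group of dilations. This excludes, for example, the Langevin model with friction. Spaces of fractional order are studied in the homogeneous setting in \cite{PePo}. Non-homogeneous matrices with $\operatorname{tr}B\ge0$ are covered by \cite{GT}, for different spaces, defined through fractional powers of the operator.

The second choice comes from the energy estimate, and asks that $Yu=\dv_vS$ with $S\in L^p$. The gain of integrability in this setting goes back to \cite{PaPo}. Sharp inequalities for the Langevin model with $p>1$ are in \cite{AIN,AN,DMNZ,DNZ}. These works rely on the fundamental solution, on Fourier analysis or on kinetic trajectories. At $p=1$, size estimates for the relevant kernels give only a weak type bound. (An $L^1$ inequality for divergence form operators on homogeneous groups is stated in \cite[Section 3]{CMS}, but it is inferred there from such size estimates alone.)

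We treat the two choices together. The space $\W^{1,p}_X(\Omega)$ consists of the functions $u$ with $u,\nabla_Xu\in L^p$ and
\begin{equation}\label{dec}
 X_0u=X_0w+\sum_{i=1}^mX_i^*S_i+g,\qquad w,S_i,g\in L^p,\quad [w]_{X_0,\frac12,p}<\infty .
\end{equation}
The case $w=u$ gives the Sobolev--Slobodeckij space $W^{1,p}_X$, and the case $w=0$ gives the energy space. Below, $\rho$ is the control distance, $Q(z)$ is the homogeneous dimension at $z$, and $Q=\max_KQ(z)$. Precise definitions are in Section \ref{prelim}; for the Langevin model $Q=4d+2$.

\begin{theorem}[\bf $\W^{1,p}_X$ embeddings]\label{main}
Let $K\subset\Omega$ be compact, $1\le p<\infty$ and $u\in\W^{1,p}_X(\Omega)$. Denote by $\|u\|$ the norm of $u$ in this space and by $u^*$ the decreasing rearrangement of $u|_K$.
\begin{itemize}
\item[i)] If $1\le p<Q$, then
\begin{equation}\label{sob}
 \|u\|_{L^{q,p}(K)}\lesssim\|u\|,\qquad p\le q\le p^*,\qquad \frac1{p^*}=\frac1p-\frac1Q .
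\end{equation}
\item[ii)] If $p>Q$, then $u$ has a representative on $K$ whose modulus of continuity $\omega$ with respect to $\rho$ satisfies
\begin{equation}\label{mor}
 \sup_K|u|+\Big(\int_0^1\Big(\frac{\omega(r)}{r^{1-Q/p}}\Big)^p\frac{dr}r\Big)^{1/p}\lesssim\|u\| .
\end{equation}
In particular $u$ is H\"older continuous of exponent $1-Q/p$.
\item[iii)] If $p=Q$, then
\begin{equation}\label{hbw}
 \Big(\int_0^1\Big(\frac{u^*(t)}{\log(e/t)}\Big)^Q\frac{dt}t\Big)^{1/Q}\lesssim\|u\| .
\end{equation}
In particular $u\in L^{q,Q}(K)$ for $Q\le q<\infty$, and $\exp(\lambda|u|^{Q/(Q-1)})$ is integrable on $K\cap\{|u|>\delta\}$ for all $\lambda,\delta>0$.
\item[iv)] These results are optimal, already for $W^{1,p}_X$. Suppose that $Q(z_0)=Q$ at an interior point $z_0$ of $K$, and that $\dv X_0$ is bounded (which holds after shrinking $\Omega$). For $p>Q$ the H\"older exponent cannot be increased. For $p\le Q$ there is $t_0>0$ with the following property: if $f\in L^{p^*,p}(K)$ (case $p<Q$), or if $f$ makes the left side of \eqref{hbw} finite (case $p=Q$), then $f^*\le u^*$ on $(0,t_0)$ for some $u\in W^{1,p}_X(\Omega)$.
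\end{itemize}
\end{theorem}

By iv), no smaller rearrangement invariant space can be used in i) or iii). The space in \eqref{hbw} is that of Hansson \cite{Han} and Brezis and Wainger \cite{BW}. For Kolmogorov operators the estimates are global.

\begin{theorem}[\bf Kolmogorov operators]\label{mainK}
Let $B$ be any matrix for which \eqref{kolm} satisfies \eqref{horm}. Then i)--iii) of Theorem \ref{main} hold with $K=\Omega=\R^{N+1}$ and
\[
 Q=2+\sum_{k\ge0}(2k+1)d_k,\qquad d_0+\dots+d_k=\dim\operatorname{span}\{B^l\mathbf e_i: l\le k,\ i\le d\},
\]
and iv) applies at every point.
\end{theorem}

Since $\rho(z,e^{hX_i}z)\le|h|$ for $i\ge1$ and $\rho(z,e^{hY}z)\le|h|^{1/2}$, this contains \cite[Theorem 1.1]{PP}. It removes the homogeneity assumption, enlarges the domain and sharpens the targets for $p\ge Q$.

\begin{corollary}[\bf Kinetic Sobolev inequality]\label{cor}
Let $1\le p<Q=4d+2$. If $u,\nabla_vu,S\in L^p(\R^{1+2d})$ and $(\p_t+v\cdot\nabla_x)u=\dv_vS$, then
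\[
 \|u\|_{L^{p^*,p}}\le c(d,p)\,\|\nabla_vu\|_p^{\frac{3d+1}{4d+2}}\,\|S\|_p^{\frac{d+1}{4d+2}} .
\]
\end{corollary}

The exponents are those of \cite[Theorem 1.2]{DNZ}, where the target is a Lebesgue space and $p>1$. The point here is the case $p=1$, which does not follow from \cite{PP} either (Remark \ref{example}). The usual passage from weak to strong type by truncation is not available, because truncation does not preserve the equation.

At $p=1$ the problem belongs to the family of inequalities of Bourgain and Brezis \cite{BB}. Van Schaftingen \cite{VS} identified the cancellation condition behind them, namely that the data cannot be a Dirac mass. The Lorentz and Besov refinements are due to Hern\'andez and Spector \cite{HS} and Stolyarov \cite{Sto1}, who recently treated anisotropic dilations \cite{Sto2}. These results require invariance under Euclidean translations. The extension \cite{VSY} concerns Lebesgue and Hardy inequalities on stratified groups, without drift. From \cite{Sto1} we borrow the following scheme: at each scale, either a bounded monotone quantity increases, or the data do not concentrate. We implement it differently, by modifying Lipschitz test functions, and this needs no group structure. The geometry enters only through the scaling maps of Nagel, Stein and Wainger \cite{NSW}. We do not address embeddings of higher order.

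\medskip
Section \ref{prelim} contains the definitions and the geometric facts we quote. In Section \ref{tests} we construct test fields with prescribed divergence. Section \ref{endpoint} proves the key estimate for $p=1$, and Section \ref{approx} derives an approximation theorem of Besov type for all $p$. Theorem \ref{main} is proved in Section \ref{proofmain}, and Theorem \ref{mainK} and Corollary \ref{cor} in Section \ref{kolmsec}. The Appendix lists the facts we use on Lorentz spaces and interpolation.

\medskip
Constants implied by $\lesssim$ and $\approx$ depend only on the vector fields, $K$, $\Omega$ and the exponents. Dependence on a further parameter $\e$ is written $C_\e$.

\section{Preliminaries}\label{prelim}

\subsection{Assumptions}

\begin{assumption}[\bf H\"ormander's condition]
The set $\Omega\subseteq\R^n$ is open and connected, $n\ge2$, and the real vector fields $X_0,\dots,X_m$ are smooth and satisfy \eqref{horm} at every point.
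\end{assumption}

The fields may vanish or be linearly dependent. Their weights are $\kappa_0=2$ and $\kappa_i=1$ for $i\ge1$. For a word $I=(i_1,\dots,i_k)$ we set
\[
 |I|=\kappa_{i_1}+\dots+\kappa_{i_k},\qquad X^I=X_{i_1}\cdots X_{i_k},\qquad X_{[I]}=[X_{i_1},[X_{i_2},\dots,X_{i_k}]].
\]
The empty word is allowed in $X^I$. The homogeneous dimension at $z$ is
\[
 Q(z)=\min\{|I_1|+\dots+|I_n| : X_{[I_1]}(z),\dots,X_{[I_n]}(z)\text{ is a basis of }\R^n\}.
\]
It is upper semicontinuous, so it attains its maximum $Q$ on the compact set $K$.

\subsection{Intrinsic Sobolev spaces}

Let $X_i^*=-X_i-\dv X_i$ be the formal adjoint of $X_i$, and
\[
 [w]_{X_0,\frac12,p}^p=\int_\Omega\int_{|h|\le1}\frac{|w(e^{hX_0}z)-w(z)|^p}{|h|^{1+p/2}}\,dh\,dz .
\]
The inner integral is over those $h$ for which the integral curve $e^{hX_0}z$ exists in $\Omega$.

\begin{definition}[\bf Intrinsic Sobolev spaces]
The spaces $W^{1,p}_X(\Omega)$ and $\W^{1,p}_X(\Omega)$ are defined by the norms
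\begin{align*}
 \|u\|_{W^{1,p}_X}&=\|u\|_p+\|\nabla_Xu\|_p+[u]_{X_0,\frac12,p},\\
 \|u\|_{\W^{1,p}_X}&=\|u\|_p+\|\nabla_Xu\|_p+\inf\big(\|w\|_p+[w]_{X_0,\frac12,p}+\|S\|_p+\|g\|_p\big),
\end{align*}
where the infimum is over all decompositions \eqref{dec} in the sense of distributions.
\end{definition}

Clearly $W^{1,p}_X\subseteq\W^{1,p}_X$. For \eqref{kolm}, $W^{1,p}_X(\R^{N+1})$ is the space $W^{1,p}_B$ of \cite{PP}.

\begin{remark}\label{example}
The inclusion is strict in general. Consider the Langevin model on a large box, and let
\[
 u=\sum_{k\ge1}\frac{\sin(2^kv_1+4^kt)}{k\,2^k},\qquad S=\sum_{k\ge1}\frac{\sin(2^kv_1+4^kt)}{k}.
\]
Then $\nabla_vu,S\in L^2$ and $Yu=\p_{v_1}S$, so $u\in\W^{1,1}_X$. For $4^{-k}\le h\le2\cdot4^{-k}$, the Fourier coefficient at frequency $2^k$ shows that
\[
 \int_0^{2\pi}|u(t+h,v_1)-u(t,v_1)|\,dv_1\gtrsim k^{-1}2^{-k}.
\]
Hence $[u]_{Y,\frac12,1}=\infty$, because $\sum k^{-1}$ diverges.
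\end{remark}

\subsection{Balls and scaling maps}

The distance $\rho(z,\zeta)$ is the infimum of the $r>0$ for which $z$ and $\zeta$ are joined by an absolutely continuous curve $\gamma:[0,1]\to\Omega$ with $\gamma'=\sum_{i=0}^ma_ir^{\kappa_i}X_i(\gamma)$ and $\sum a_i^2<1$ a.e. It is a metric and induces the Euclidean topology. We write $\B(z,r)$ for its open balls and $U_a=\{y\in\R^n:|y|<a\}$. The next theorem is due to Nagel, Stein and Wainger \cite{NSW}. For this formulation see \cite[Sections 3.3 and 3.5]{Str1} or \cite[Theorem 4.13]{Str2}.

\begin{theorem}\label{NSW}
Fix a sufficiently large integer $s\ge\max\{3,Q\}$. There are $r_0,c_0\in(0,1)$ such that the following hold, uniformly in $z\in K$ and $0<r\le r_0$.
\begin{itemize}
\item[a)] $|\B(z,r)|\approx\sum|\det(X_{[I_1]},\dots,X_{[I_n]})(z)|\,r^{|I_1|+\dots+|I_n|}$, the sum being over words with $|I_l|\le s$.
\item[b)] There is a smooth diffeomorphism $\Theta=\Theta_{z,r}$ of $U_1$ onto an open subset of $\B(z,r)$, with $\Theta(0)=z$ and $\B(z,c_0r)\subseteq\Theta(U_{1/2})$.
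\item[c)] The pullbacks $\tX_i=\Theta^*(r^{\kappa_i}X_i)$ are bounded in every $C^k(U_1)$, and $\max_{|I_l|\le s}|\det(\tX_{[I_1]},\dots,\tX_{[I_n]})|\ge c_0$ on $U_1$.
\item[d)] $|\det d\Theta|=|\B(z,r)|\,J$, where $J\ge c_0$ and $J$ is bounded in every $C^k(U_1)$.
\end{itemize}
\end{theorem}

We take $r_0$ so small that the curves $e^{hX_0}\zeta$, with $|h|\le r_0^2$ and $\rho(\zeta,K)\le r_0$, stay in a compact subset of $\Omega$. We set $r_j=2^{-j}r_0$.

By a), small balls centred in $K$ are doubling, and
\begin{equation}\label{vol}
 |\B(z,r)|\gtrsim r^Q\quad(z\in K),\qquad |\B(z_0,r)|\approx r^Q\quad\text{if }Q(z_0)=Q .
\end{equation}
A set is \emph{$r$-separated} if its points are at mutual distance at least $r$. Doubling and a greedy colouring give the following fact.
\begin{itemize}
\item[(S)] For $\lambda\ge1$ and $r\le r_0$, every $r$-separated subset of $K$ is finite and is the disjoint union of at most $\nu(\lambda)$ sets that are $\lambda r$-separated.
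\end{itemize}

Let $M$ be the matrix whose columns are the $\tX_{[I]}$ with $|I|\le s$. By c) and the Cauchy--Binet formula, $\det MM^T\ge c_0^2$. So every vector field $F$ on $U_1$ can be written as
\begin{equation}\label{span}
 F=\sum_{|I|\le s}a_I\tX_{[I]},\qquad (a_I)=M^T(MM^T)^{-1}F,
\end{equation}
where the matrix $M^T(MM^T)^{-1}$ is bounded in every $C^k(U_1)$.

\section{Test fields}\label{tests}

A \emph{test field} is a tuple $\Psi=(\psi_0,\dots,\psi_m)$ of functions in $C_c^\infty(\Omega)$. We set
\[
 \Div\Psi=\sum_{i=0}^mX_i^*\psi_i,\qquad D\Psi=(\psi_1,\dots,\psi_m,X_1\psi_0,\dots,X_m\psi_0),
\]
\[
 \|\Psi\|_r=\max_{0\le i\le m}\ \max_{|I|\le s}\ r^{|I|+1-\kappa_i}\|X^I\psi_i\|_\infty .
\]
Given $z\in K$, $r\le r_0$ and functions $\tp_i\in C_c^\infty(U_1)$, put $\psi_i=r^{\kappa_i-1}\tp_i\circ\Theta^{-1}$. This defines a test field supported in $\B(z,r)$, with
\begin{equation}\label{transp}
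\begin{gathered}
 (D\Psi)\circ\Theta=(\tp_1,\dots,\tp_m,\tX_1\tp_0,\dots,\tX_m\tp_0),\\
 (\Div\Psi)\circ\Theta=\frac1r\sum_{i=0}^m\tX_i^*\tp_i,\qquad \|\Psi\|_r\lesssim\max_i\|\tp_i\|_{C^s}.
\end{gathered}
\end{equation}
Here and below, adjoints in $U_1$ are taken with respect to $J\,dy$.

\subsection{Test fields with prescribed divergence}

\begin{lemma}\label{divlem}
Let $V'\Subset V\subseteq U_1$ be open sets, with $V$ connected. If $f\in C_c^\infty(V')$ and $\int fJ\,dy=0$, then $f=\sum_{i=0}^m\tX_i^*\tp_i$ with $\tp_i\in C_c^\infty(V)$ and $\|\tp_i\|_{C^s}\le C_{V,V'}\|f\|_{C^{2s}}$.
\end{lemma}

\begin{proof}
There is a vector field $F\in C_c^\infty(V)$ with $fJ=-\dv(JF)$ and $\|F\|_{C^{2s}}\le C_{V,V'}\|f\|_{C^{2s}}$. This is the compactly supported Poincar\'e lemma: on a cube one integrates one variable at a time, and the general case follows with a partition of unity along a chain of cubes. By \eqref{span}, for every smooth $\varphi$,
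\[
 \int\varphi fJ\,dy=\sum_{|I|\le s}\int a_I\,(\tX_{[I]}\varphi)\,J\,dy .
\]
Each commutator is a signed sum of products $\tX^{I'}\tX_i$ with $|I'|<s$. We move $\tX^{I'}$ onto $a_I$ and let $\tp_i$ be the sum of the resulting terms $\pm(\tX^{I'})^*a_I$.
\end{proof}

The next lemma is our form of the cancellation condition. It is the only place where $n\ge2$ is used.

\begin{lemma}\label{null}
Let $\e\in(0,1)$, $z\in K$ and $r\le r_0$. Let $\phi\in\R^m$ with $|\phi|\le1$, and let $\xi$ be a covector at $z$ with $r^{|I|-1}|\xi(X_{[I]})|\le1$ for $|I|\le s$. Then there is a test field $\Psi$ supported in $\B(z,r)$ such that
\[
 \Div\Psi=0,\qquad\|\Psi\|_r\le C_\e,\qquad |D\Psi(z)-(\phi,\xi(X_1),\dots,\xi(X_m))|\le\e .
\]
\end{lemma}

\begin{proof}
Put $\tp_0(y)=r^{-1}\xi(d\Theta(0)y)$ and $\tp_i\equiv\phi_i$ for $i\ge1$. Then $\tX_{[I]}\tp_0(0)=r^{|I|-1}\xi(X_{[I]})$. Hence the first expression in \eqref{transp} has the desired value at $0$, and $|\nabla\tp_0|\lesssim1$ by \eqref{span}. So $f=\sum_i\tX_i^*\tp_i$ is bounded in every $C^k(U_1)$.

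By induction on the word, $|\tX_{[I]}(0)|\lesssim\max_i|\tX_i(0)|$. Thus c) gives $\max_{0\le i\le m}|\tX_i(0)|\ge c_1$ for a uniform $c_1>0$. Let $\e'\in(0,c_1)$. If possible, choose $j\ge1$ with $|\tX_j(0)|\ge\e'$. Otherwise take $j=0$, in which case $|\tX_0(0)|\ge c_1$. The method of characteristics gives $a\in(0,1)$ and a smooth function $v$ on $U_a$ with
\[
 \tX_j^*v=-f\ \text{ in }U_a,\qquad v=0\ \text{ on the hyperplane }\tX_j(0)^\perp .
\]
The radius $a$ and the bounds for the derivatives of $v$ depend only on $\e'$.

Replace $\tp_j$ by $\tp_j+v$, so that now $\sum_i\tX_i^*\tp_i=0$ in $U_a$. If $j\ge1$, the value at $0$ in \eqref{transp} is unchanged, since $v(0)=0$. If $j=0$, then $|\nabla v(0)|=|f(0)|/|\tX_0(0)|\lesssim1$, with a constant independent of $\e'$. Hence $|\tX_iv(0)|\lesssim\e'$ for $i\ge1$. We fix $\e'$ so small that the value changes by at most $\e$.

Finally, take $\eta\in C_c^\infty(U_a)$ equal to $1$ on $U_{a/2}$. The function $f_1=\sum_i\tX_i^*(\eta\tp_i)$ satisfies $\int f_1J\,dy=0$ and is supported in $V'=\{a/3<|y|<a\}$. The annulus $V=\{a/4<|y|<1\}$ is connected. We subtract from $(\eta\tp_i)_i$ the functions that Lemma \ref{divlem} associates with $f_1$. They vanish near $0$, and \eqref{transp} concludes the proof.
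\end{proof}

\subsection{Integration by parts}

From now on we fix $u\in\W^{1,p}_X(\Omega)$ and a decomposition \eqref{dec} that attains the norm $\|u\|$ up to a factor $2$. We set
\begin{align*}
 \mu&=(X_1u,\dots,X_mu,S_1,\dots,S_m),\\
 G_r(\zeta)&=r|g(\zeta)|+r^{-3}\int_{|h|\le r^2}|w(e^{hX_0}\zeta)-w(\zeta)|\,dh
\end{align*}
for $\rho(\zeta,K)<r_0$, and $G_r=0$ elsewhere.

\begin{lemma}\label{ibp}
We have $\sum_{j\ge0}\|G_{r_j}\|_p^p\lesssim\|u\|^p$. Moreover, if $z\in K$, $r\le r_0$ and $\Psi$ is a test field supported in $\B(z,r)$, then
\[
 \Big|\int u\,\Div\Psi-\int\mu\cdot D\Psi\Big|\lesssim\|\Psi\|_r\int_{\B(z,r)}G_r .
\]
\end{lemma}

\begin{proof}
The first claim follows from H\"older's inequality in $h$ and from $\sum_{r_j^2\ge|h|}r_j^{-p-2}\lesssim|h|^{-1-p/2}$.

By \eqref{dec}, the difference in the second claim equals $\int g\psi_0+\int wX_0^*\psi_0$. We have $|\psi_0|\le r\|\Psi\|_r$ and $|X_0^*\psi_0|\lesssim r^{-1}\|\Psi\|_r$, which settles the term with $g$. Take $\vartheta\in C_c^\infty(-1,1)$ with integral $1$, and let
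\[
 w_r(\zeta)=r^{-2}\int w(e^{hX_0}\zeta)\,\vartheta(h/r^2)\,dh .
\]
In the sense of distributions,
\[
 X_0w_r(\zeta)=-r^{-4}\int\big(w(e^{hX_0}\zeta)-w(\zeta)\big)\,\vartheta'(h/r^2)\,dh .
\]
Thus $|w-w_r|\lesssim rG_r$ and $|X_0w_r|\lesssim r^{-1}G_r$ on $\B(z,r)$. It remains to write $\int wX_0^*\psi_0=\int(w-w_r)X_0^*\psi_0+\int\psi_0X_0w_r$.
\end{proof}

\subsection{Admissible pairs}

We need a class of test objects that is stable under multiplication by Lipschitz functions. We therefore replace $d\psi_0$ by a one-form that need not be closed.

A \emph{pair} $\Phi=(\phi,\xi)$ consists of a continuous map $\phi:\Omega\to\R^m$ and a continuous one-form $\xi$ on $\Omega$. We set $D\Phi=(\phi,\xi(X_1),\dots,\xi(X_m))$ and
\[
 [\Phi]_r=r\Lip(D\Phi)+\max_{2\le|I|\le s}r^{|I|-1}\|\xi(X_{[I]})\|_\infty ,
\]
where $\Lip$ refers to $\rho$. The pair is \emph{$r$-admissible} if $|D\Phi|\le1$ everywhere and $[\Phi]_r\le1$. We shall use four elementary properties.
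\begin{itemize}
\item[(P1)] $[\Phi]_{\lambda r}\le\lambda[\Phi]_r$ for $0<\lambda\le1$.
\item[(P2)] $[\eta\Phi]_r\le[\Phi]_r+r\Lip(\eta)\|D\Phi\|_\infty$ for $0\le\eta\le1$.
\item[(P3)] $[\sum_l\Phi_l]_r\le3\max_l[\Phi_l]_r$ for finitely many pairs that vanish outside pairwise disjoint sets.
\item[(P4)] A test field $\Psi$, identified with the pair $((\psi_1,\dots,\psi_m),d\psi_0)$, satisfies $\|D\Psi\|_\infty+[\Psi]_r\lesssim\|\Psi\|_r$.
\end{itemize}
For (P3), note that at most two terms contribute to a given difference quotient. For the Lipschitz bound in (P4), integrate along a connecting curve if the two points are at distance less than $r$, and use the supremum otherwise.

The size of $\mu$ at the point $z$ and at scale $r$ is measured by
\[
 b(z,r)=\sup\Big\{\int\mu\cdot D\Phi:\ \Phi\text{ is $r$-admissible and vanishes outside }\B(z,r)\Big\}.
\]
Clearly $0\le b(z,r)\le\int_{\B(z,r)}|\mu|$. By Lemma \ref{ibp} and (P4), test fields supported in $\B(z,r)$ satisfy
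\begin{equation}\label{poinc}
 \Big|\int u\,\Div\Psi\Big|\lesssim\|\Psi\|_r\Big(b(z,r)+\int_{\B(z,r)}G_r\Big).
\end{equation}

\section{The endpoint estimate}\label{endpoint}

In this section $p=1$ and $1<q\le\infty$. Let
\[
 \Lambda(r)=\sup\big\{\|b(\cdot,r)\|_{\ell^q(Z)}:\ Z\subseteq K\text{ is $2r$-separated}\big\}.
\]
The balls $\B(z,r)$, $z\in Z$, are disjoint, so $\Lambda(r)\le\|\mu\|_1$. We prove that this bound is in fact summable over the scales.

\begin{proposition}\label{key}
$\sum_{j\ge0}\Lambda(r_j)\lesssim\|u\|$.
\end{proposition}

The monotone quantity mentioned in the Introduction is
\[
 T(r)=\sup\Big\{\int\mu\cdot D\Phi:\ \Phi\text{ is $r$-admissible}\Big\}.
\]
It lies in $[0,\|\mu\|_1]$, and by (P1) it can only grow as $r$ decreases. For $\ell\in\mathbb N$ we put $E_\ell(r)=T(2^{-\ell}r)-T(r)+\|G_r\|_1$. By telescoping and Lemma \ref{ibp},
\begin{equation}\label{Esum}
 \sum_{j\ge0}E_\ell(r_j)\lesssim\ell\,\|u\| .
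\end{equation}

\begin{lemma}\label{surgery}
For every $\e\in(0,\frac14)$ there are integers $L\ge2$ and $\ell$, and a constant $C_\e\ge1$, with the following property. Let $\delta=2^{-L}$, $r\le r_0$, and let $Z\subseteq K$ be $2r$-separated. Then
\begin{equation}\label{small}
 \sum_{z\in Z}b(z,\delta r)\le12\e\sum_{z\in Z}b(z,r)+C_\e E_\ell(r).
\end{equation}
Moreover, if $Z'\subseteq K\cap\bigcup_{z\in Z}\B(z,r/4)$ is $2\delta r$-separated, then
\begin{equation}\label{mass}
 \sum_{z'\in Z'}b(z',\delta r)\le3\sum_{z\in Z}b(z,r)+E_\ell(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=(\phi,\xi)$ be any $r$-admissible pair. We shall modify it near $Z$ to make room for test pairs at scale $\delta r$. For $z\in Z$ let
\[
 \eta_z=\min\{1,(2-2\rho(z,\cdot)/r)_+\}.
\]
This function equals $1$ on $\B(z,r/2)$ and vanishes outside $\B(z,r)$. By (P2), $\frac13\eta_z\Phi$ is $r$-admissible, so
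\begin{equation}\label{cut}
 \int\mu\cdot D(\eta_z\Phi)\le3b(z,r).
\end{equation}

\medskip\noindent\emph{Step 1: proof of \eqref{mass}.} This works for any $\delta\le\frac14$. For $z'\in Z'$ let $\Phi_{z'}$ be a competitor in the definition of $b(z',\delta r)$, and put
\[
 \Phi'=\Phi-\sum_{z\in Z}\eta_z\Phi+\sum_{z'\in Z'}\Phi_{z'} .
\]
The balls $\B(z',\delta r)$ are disjoint and lie in the set where $\sum\eta_z=1$. Hence $|D\Phi'|\le1$. By (P1)--(P3), $[\Phi']_{\delta r}\le1+9+3$, so $\Phi'$ is $(\delta r/13)$-admissible. By \eqref{cut},
\[
 T(\delta r/13)\ge\int\mu\cdot D\Phi-3\sum_{z\in Z}b(z,r)+\sum_{z'\in Z'}\int\mu\cdot D\Phi_{z'} .
\]
Taking suprema over $\Phi$ and the $\Phi_{z'}$ gives \eqref{mass} whenever $2^{-\ell}\le\delta/13$.

\medskip\noindent\emph{Step 2: cancelling $\Phi$ near a point.} We average over many scales, as in the classical logarithmic cut-off. Fix $z\in Z$. For $l=1,\dots,L$, the data $\phi(z),\xi(z)$ satisfy the hypotheses of Lemma \ref{null} at scale $2^{-l}r$. Let $\Psi_{z,l}$ be the resulting test field. It vanishes outside $\B(z,2^{-l}r)$. For $\zeta$ inside this ball, (P4) and the Lipschitz bound on $D\Phi$ give
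\[
 |D\Psi_{z,l}(\zeta)-D\Phi(\zeta)|\le\e+C'_\e\,\frac{2^l\rho(z,\zeta)}r ,
\]
where $C_\e'$ does not depend on $l$ or $L$. Define
\[
 \Psi_z=\frac1L\sum_{l=1}^L\Psi_{z,l},\qquad \chi_z=\frac1L\sum_{l=1}^L\mathbf 1_{\B(z,2^{-l}r)} .
\]
The numbers $2^l\rho(z,\zeta)/r$ that are smaller than $1$ add up to at most $2$. Therefore
\[
 |D\Psi_z-\chi_zD\Phi|\le\e+2C'_\e/L\le2\e,
\]
where we now fix $L\ge\max\{2,2C'_\e/\e\}$. Since $0\le\chi_z\le1$ and $\chi_z=1$ on $\B(z,\delta r)$, we obtain
\begin{equation}\label{hole}
 |D(\Phi-\Psi_z)|\le1+2\e\ \text{ everywhere},\qquad |D(\Phi-\Psi_z)|\le2\e\ \text{ on }\B(z,\delta r).
\end{equation}
The field $\Psi_z$ is supported in $\B(z,r/2)$, has $\Div\Psi_z=0$, and $\|\Psi_z\|_r$ is bounded in terms of $\e$. By Lemma \ref{ibp},
\begin{equation}\label{invisible}
 \Big|\int\mu\cdot D\Psi_z\Big|\le C''_\e\int_{\B(z,r)}G_r .
\end{equation}

\medskip\noindent\emph{Step 3: proof of \eqref{small}.} Let $\Phi_z$ be a competitor for $b(z,\delta r)$, and put
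\[
 \Phi'=\Phi-\sum_{z\in Z}\Big(2\e\,\eta_z\Phi+(1-2\e)\Psi_z-\tfrac12\Phi_z\Big).
\]
On $\B(z,r/2)$ we have $\Phi'=(1-2\e)(\Phi-\Psi_z)+\frac12\Phi_z$. By \eqref{hole}, $|D\Phi'|\le2\e+\frac12$ on $\B(z,\delta r)$, and $|D\Phi'|\le1-4\e^2$ on the rest of $\B(z,r/2)$. Outside these balls, $\Phi'$ is $\Phi$ times a factor in $[0,1]$. So $|D\Phi'|\le1$ everywhere.

By (P1)--(P4), $[\Phi']_{\delta r}$ is bounded in terms of $\e$. Hence $\Phi'$ is $2^{-\ell}r$-admissible for $\ell$ large, depending only on $\e$. By \eqref{cut} and \eqref{invisible},
\[
 T(2^{-\ell}r)\ge\int\mu\cdot D\Phi-6\e\sum_{z\in Z}b(z,r)-C''_\e\|G_r\|_1+\frac12\sum_{z\in Z}\int\mu\cdot D\Phi_z .
\]
Taking suprema gives \eqref{small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\e,L,\ell,\delta$ be as in Lemma \ref{surgery}, and let $Z'\subseteq K$ be $2\delta r$-separated. Choose a maximal $(r/4)$-separated subset $Z_0$ of $Z'$, and partition $Z'$ into clusters $\mathcal C_z$, $z\in Z_0$, with $z\in\mathcal C_z\subseteq\B(z,r/4)$. By (S), $Z_0$ splits into at most $\nu=\nu(12)$ sets that are $3r$-separated. Note that $\nu$ does not depend on $\e$.

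Let $Z$ be one of these sets. For $z\in Z$ define
\[
 \Sigma_z=\sum_{z'\in\mathcal C_z}b(z',\delta r),\qquad H_z=\max_{z'\in\mathcal C_z}b(z',\delta r)=b(\hat z,\delta r),
\]
where $\hat z\in\mathcal C_z$ is a point of maximum. The points $\hat z$ are $2r$-separated. Apply \eqref{mass} to the set of those $z$ with $\Sigma_z>3b(z,r)$. Apply \eqref{small} to the set of those $\hat z$ with $H_z>12\e\,b(\hat z,r)$. This gives
\[
 \sum_{z\in Z}\big(\Sigma_z-3b(z,r)\big)_+\le E_\ell(r),\qquad
 \sum_{z\in Z}\big(H_z-12\e\,b(\hat z,r)\big)_+\le C_\e E_\ell(r).
\]
With $P=\Lambda(r)+\e^{-1}C_\e E_\ell(r)$, it follows that $\|\Sigma\|_{\ell^q}\le3P$ and $\|H\|_{\ell^q}\le12\e P$.

For $q<\infty$ we have $\sum_{z'\in\mathcal C_z}b(z',\delta r)^q\le H_z^{q-1}\Sigma_z$. By H\"older's inequality, the $\ell^q$ norm of $b(\cdot,\delta r)$ on $\bigcup_{z\in Z}\mathcal C_z$ is at most
\[
 \|H\|_{\ell^q}^{1-1/q}\|\Sigma\|_{\ell^q}^{1/q}\le12\,\e^{1-1/q}P .
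\]
For $q=\infty$ the same bound is immediate. Hence $\Lambda(\delta r)\le12\nu\e^{1-1/q}P$. Since $q>1$, we can fix $\e$ so that $12\nu\e^{1-1/q}\le\frac12$. Then
\[
 \Lambda(r_{j+L})\le\tfrac12\Lambda(r_j)+C\,E_\ell(r_j),\qquad j\ge0 .
\]
Each $\Lambda(r_j)$ is at most $\|\mu\|_1$. So for every $k$,
\[
 \sum_{j\le k}\Lambda(r_j)\le L\|\mu\|_1+\frac12\sum_{j\le k}\Lambda(r_j)+C\sum_{j\ge0}E_\ell(r_j),
\]
and the claim follows from \eqref{Esum}.
\end{proof}

\section{Approximation in $\W^{1,p}_X$}\label{approx}

We return to general $1\le p<\infty$. The next result is an embedding into a Besov space with smoothness $\sigma(q)=1-Q/p+Q/q$, integrability $q$ and fine index $p$. We write $\varrho_j=c_0r_j/4$.

\begin{theorem}[\bf Approximation]\label{besov}
There are functions $u_j$ and $F_j\ge0$ on $K$, $j\ge0$, such that $u_j\to u$ in $L^p(K)$ and
\begin{equation}\label{point}
\begin{gathered}
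 |u_0|\le F_0,\qquad|u_{j+1}-u_j|\le F_j,\\
 |u_j(\zeta)-u_j(\zeta')|\le F_j(\zeta)\quad\text{if }\rho(\zeta,\zeta')\le\varrho_j .
\end{gathered}
\end{equation}
For every $q\in(p,\infty]$ they satisfy
\begin{equation}\label{master}
 \sum_{j\ge0}\big(2^{j\sigma(q)}\|F_j\|_q\big)^p\lesssim\|u\|^p .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} Let $Z_j$ be a maximal $\varrho_j$-separated subset of $K$, and $\pi_j:K\to Z_j$ a Borel map with $\rho(\zeta,\pi_j\zeta)<\varrho_j$. By (S), the balls $\B_z=\B(z,r_j)$, $z\in Z_j$, have bounded overlap. Fix a nonzero function $0\le\varphi\in C_c^\infty(U_1)$. Let $\varphi_{z,j}$ be the multiple of $\varphi\circ\Theta_{z,\varrho_j}^{-1}$ with integral $1$, and define
\[
 u_j(\zeta)=\int u\,\varphi_{\pi_j\zeta,\,j} .
\]
By Theorem \ref{NSW} and doubling, $r_j^{|I|}|X^I\varphi_{z,j}|\le C_I|\B_z|^{-1}$ for every word $I$. In particular, the maps $u\mapsto u_j$ are uniformly bounded from $L^p(\Omega)$ to $L^p(K)$. As $u_j\to u$ uniformly on $K$ for continuous $u$, density gives $u_j\to u$ in $L^p(K)$. Also $\sup_K|u_0|\lesssim\|u\|_p$.

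\medskip\noindent\emph{Step 2: pointwise bounds.} Let $z\in Z_j$, $j'\in\{j,j+1\}$ and $z'\in Z_{j'}$ with $\rho(z,z')\le3\varrho_j$. The function $f=\varphi_{z,j}-\varphi_{z',j'}$ has integral zero. It is supported in $\B(z,c_0r_j)\subseteq\Theta(U_{1/2})$, where $\Theta=\Theta_{z,r_j}$. By doubling, $r_j^{|I|}|X^If|\le C_I|\B_z|^{-1}$. Applying \eqref{span} to the coordinate fields gives $\|f\circ\Theta\|_{C^{2s}}\lesssim|\B_z|^{-1}$.

By Lemma \ref{divlem} and \eqref{transp}, $f=\Div\Psi$ for a test field supported in $\B_z$ with $\|\Psi\|_{r_j}\lesssim r_j|\B_z|^{-1}$. So by \eqref{poinc}, the inequalities \eqref{point} hold with
\[
 F_j(\zeta)=\frac{C\,r_j}{|\B_z|}\Big(b(z,r_j)+\int_{\B_z}G_{r_j}\Big),\qquad z=\pi_j\zeta,
\]
provided we add $|u_0|$ to $F_0$. This addition is harmless in \eqref{master}, and we ignore it below.

\medskip\noindent\emph{Step 3: summation.} Since $\pi_j^{-1}(z)\subseteq\B_z$,
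\begin{equation}\label{Fj}
 2^{j\sigma(q)}\|F_j\|_q\lesssim r_j^{Q/p-Q/q}\,\Big\||\B_z|^{1/q-1}\Big(b(z,r_j)+\int_{\B_z}G_{r_j}\Big)\Big\|_{\ell^q(Z_j)} .
\end{equation}
For $1\le a\le q$, H\"older's inequality, \eqref{vol} and bounded overlap give
\begin{equation}\label{aver}
 \Big\||\B_z|^{1/q-1}\int_{\B_z}|f|\,\Big\|_{\ell^q(Z_j)}\lesssim r_j^{Q/q-Q/a}\|f\|_a .
\end{equation}
Taking $a=p$, the term with $G_{r_j}$ contributes $\lesssim\|G_{r_j}\|_p$ to \eqref{Fj}. This is in $\ell^p$ by Lemma \ref{ibp}.

If $p=1$, then by \eqref{vol} and (S) the term with $b$ contributes $\lesssim\Lambda(r_j)$. This is in $\ell^1$ by Proposition \ref{key}.

If $p>1$, we use $b(z,r_j)\le\int_{\B_z}|\mu|$ and interpolate, as in Jawerth's embedding \cite{Jaw}. Let
\[
 \tau_j=r_j^{Q(1-1/q)},\qquad \theta=\frac{1-1/p}{1-1/q}\in(0,1),
\]
so that $r_j^{Q/p-Q/q}=\tau_j^{1-\theta}$. By \eqref{aver} with $a=1$ and $a=q$, the term with $b$ contributes $\lesssim\tau_j^{-\theta}\,\mathsf K(\tau_j,|\mu|;L^1,L^q)$. By \eqref{Kfun}, the $\ell^p$ norm of this sequence is $\lesssim\|\mu\|_p$.
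\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By Theorem \ref{besov} we have $|u|\le2\sum_jF_j$ a.e.\ on $K$. Fix $q\in(p,\infty)$ so close to $p$ that $\sigma=\sigma(q)>0$, and put
\[
 a_j=2^{j\sigma}\|F_j\|_q+2^{j(1-Q/p)}\|F_j\|_\infty .
\]
Then $\|a\|_{\ell^p}\lesssim\|u\|$ by \eqref{master}. Split the series $\sum F_j$ at $j=k$ and use \eqref{split}. Since $Q/q-\sigma=Q/p-1$, we get for $k\ge0$
\begin{equation}\label{rear}
 u^*(2^{-kQ})\lesssim2^{k(Q/p-1)}c_k+\sum_{j\le k}2^{j(Q/p-1)}a_j,\qquad c_k=\sum_{j>k}2^{(k-j)\sigma}a_j .
\end{equation}
Young's inequality for sequences gives $\|c\|_{\ell^p}\lesssim\|a\|_{\ell^p}$.

\medskip\noindent[\emph{Case $1\le p<Q$}] Here $Q/p-1=Q/p^*>0$. By \eqref{rear} and Young's inequality, the sequence $2^{-kQ/p^*}u^*(2^{-kQ})$ has $\ell^p$ norm $\lesssim\|u\|$. Since $u^*$ is nonincreasing,
\[
 \int_0^1\big(t^{1/p^*}u^*(t)\big)^p\,\frac{dt}t\lesssim\|u\|^p .
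\]
For an exponent $q'\in[p,p^*]$ we have $t^{1/q'}\le t^{1/p^*}$ on $(0,1)$ and $t^{1/q'}\le t^{1/p}$ on $(1,\infty)$. Together with $\|u^*\|_p\le\|u\|$, this proves \eqref{sob}.

\medskip\noindent[\emph{Case $p>Q$}] Now $\alpha=1-Q/p>0$ and $\|F_j\|_\infty\le2^{-j\alpha}a_j$. So $u_j$ converges uniformly on $K$ to a representative of $u$, with $\sup_K|u|\lesssim\|u\|$. By \eqref{point},
\[
 2^{k\alpha}\omega(\varrho_k)\le3\sum_{j\ge k}2^{(k-j)\alpha}a_j .
\]
Young's inequality and the monotonicity of $\omega$ give \eqref{mor}, and also $\omega(r)\lesssim r^\alpha\|u\|$.

\medskip\noindent[\emph{Case $p=Q$}] Now \eqref{rear} reads $u^*(2^{-kQ})\lesssim c_k+\sum_{j\le k}a_j$. Since $Q>1$, Hardy's inequality shows that $u^*(2^{-kQ})/(k+1)$ has $\ell^Q$ norm $\lesssim\|u\|$. This is \eqref{hbw}. By the monotonicity of $u^*$,
\[
 \frac{u^*(t)^Q}{(Q-1)\log^{Q-1}(e/t)}\le\int_0^t\Big(\frac{u^*(\tau)}{\log(e/\tau)}\Big)^Q\frac{d\tau}\tau\longrightarrow0\qquad\text{as }t\to0 .
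\]
Thus $u^*(t)^{Q/(Q-1)}=o(\log(1/t))$. Together with $u\in L^Q$, this gives the remaining claims in iii).

\medskip\noindent[\emph{Optimality}] We may assume that $\B(z_0,r_0)\subseteq K$. Take $\eta\in C_c^\infty(U_1)$ with $0\le\eta\le1$ and $\eta=1$ on $U_{1/2}$, and let $\eta_k=\eta\circ\Theta_{z_0,r_k}^{-1}$. For numbers $\beta_k\ge0$ put
\[
 u=\sum_{k\ge0}\beta_k\eta_k,\qquad \gamma_k=\beta_kr_k^{Q/p-1}.
\]
We claim that
\begin{equation}\label{lac}
 \|u\|_{W^{1,p}_X}\lesssim\|\gamma\|_{\ell^p}.
\end{equation}
It is enough to consider finite sums. On $\B(z_0,r_l)\setminus\B(z_0,r_{l+1})$ we have $|u|+|\nabla_Xu|\lesssim\sum_{k\le l}\gamma_kr_k^{-Q/p}$. This set has measure $\lesssim r_l^Q$ by \eqref{vol}. So Young's inequality gives $\|u\|_p+\|\nabla_Xu\|_p\lesssim\|\gamma\|_{\ell^p}$.

For $|h|\le1$ the Jacobian of $e^{hX_0}$ is bounded above and below, because $\dv X_0$ is bounded. Since $|X_0\eta_k|\lesssim r_k^{-2}$, we get $\|\eta_k\circ e^{hX_0}-\eta_k\|_p\lesssim r_k^{Q/p}\min\{1,|h|r_k^{-2}\}$. Hence
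\[
 |h|^{-1/2}\|u\circ e^{hX_0}-u\|_p\lesssim\sum_k\gamma_k\min\big\{r_k|h|^{-1/2},\,|h|^{1/2}r_k^{-1}\big\}.
\]
The norm of the right side in $L^p(dh/|h|)$ is $\lesssim\|\gamma\|_{\ell^p}$, again by Young's inequality. This proves \eqref{lac}.

Let $p>Q$. By \eqref{lac}, the functions $r_k^{1-Q/p}\eta_k$ are bounded in $W^{1,p}_X$. They oscillate by $r_k^{1-Q/p}$ on $\B(z_0,r_k)$, so the H\"older exponent cannot be increased.

Let $p\le Q$. By \eqref{vol} there is $t_0\in(0,1)$ with $t_l:=2^{-lQ}t_0\le|\B(z_0,c_0r_l)|$ for all $l$. Then $u^*\ge\beta_0+\dots+\beta_l$ on $(0,t_l)$. So it suffices to choose $\beta$ with $\gamma\in\ell^p$ and $\beta_0+\dots+\beta_l\ge f^*(t_{l+1})$ for all $l$.

For $p<Q$ take $\beta_k=f^*(t_{k+1})$. Then $\|\gamma\|_{\ell^p}\lesssim\|f\|_{L^{p^*,p}}$.

For $p=Q$ take $\beta_k=2f^*(t_{2k+2})/(k+1)$. Then $\|\gamma\|_{\ell^Q}$ is controlled by the left side of \eqref{hbw} for $f$. Moreover, there are at least $(l+1)/2$ integers $k\in[l/2,l]$, and each of them has $\beta_k\ge2f^*(t_{l+1})/(l+1)$. \qed

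\section{Global embeddings for Kolmogorov operators}\label{kolmsec}

\begin{proof}[Proof of Theorem \ref{mainK}]
Apart from $Y$, the nonzero commutators of \eqref{kolm} are the constant fields $\pm\langle B^k\mathbf e_i,\nabla_x\rangle$, which have weight $2k+1$. So $Q(z)$ has the stated value at every point. Since $\dv Y=\operatorname{tr}B$ is constant, iv) applies everywhere.

For any $B$, the left translations of the group law
\[
 (t,x)\circ(t',x')=(t+t',e^{t'B}x+x')
\]
preserve the fields \eqref{kolm}, the distance $\rho$ and Lebesgue measure. Let $V$ be the closed Euclidean unit ball, and $(\zeta_l)$ a maximal family of points for which the sets $\zeta_l\circ V$ are disjoint. By maximality, the sets $\zeta_l\circ V\circ V^{-1}$ cover $\R^{N+1}$. Let $K_0$ be a closed Euclidean ball containing $V\circ V^{-1}$ in its interior, and $\Omega_0\supset K_0$ an open ball.

If $z\in\zeta_l\circ\Omega_0$, then $\zeta_l\circ V\subseteq z\circ\Omega_0^{-1}\circ V$. Comparing volumes, we see that the sets $\zeta_l\circ\Omega_0$ have bounded overlap. Restricting a decomposition \eqref{dec} to these sets gives
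\begin{equation}\label{glue}
 \sum_l\|u\|^p_{\W^{1,p}_X(\zeta_l\circ\Omega_0)}\lesssim\|u\|^p_{\W^{1,p}_X(\R^{N+1})} .
\end{equation}

By left invariance, Theorem \ref{besov} holds on each $\zeta_l\circ K_0$ with the same constants. Let $F_j^l$ be the corresponding functions, extended by zero, and let $F_j=\sup_lF_j^l$. Then $|u|\le2\sum_jF_j$ a.e., and $\|F_j\|_q^p\le\sum_l\|F_j^l\|_q^p$ because $q>p$. By \eqref{glue}, estimate \eqref{master} holds on $\R^{N+1}$. The proofs of i) and iii) in Section \ref{proofmain} use only these facts and $u\in L^p$, so they apply unchanged.

For ii), there is $\bar r>0$ such that each ball $\B(z,\bar r)$ lies in some $\zeta_l\circ K_0$. So for $r<\bar r$ we have $\omega(r)^p\le\sum_l\omega_l(r)^p$, where $\omega_l$ is the modulus of continuity on $\zeta_l\circ K_0$. We conclude by the local estimate \eqref{mor} and \eqref{glue}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
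For $\lambda,\tau>0$ apply \eqref{sob} on $\R^{1+2d}$ to $u(\lambda^2\tau t,\lambda^3\tau x,\lambda v)$. This function solves the same equation with $\lambda\tau S(\lambda^2\tau t,\lambda^3\tau x,\lambda v)$ in place of $S$. The change of variables has Jacobian $\lambda^Q\tau^{d+1}$. Therefore
\[
 \|u\|_{L^{p^*,p}}\lesssim\tau^{-(d+1)/Q}\big(\lambda^{-1}\|u\|_p+\|\nabla_vu\|_p+\tau\|S\|_p\big).
\]
Let $\lambda\to\infty$ and optimize in $\tau$.
\end{proof}

\appendix
\section{Lorentz spaces and interpolation}

The following facts can be found in \cite[Chapters 1, 3 and 5]{BL}. The decreasing rearrangement of $f$ and its Lorentz quasi-norms are
\[
 f^*(t)=\inf\{\lambda\ge0:|\{|f|>\lambda\}|\le t\},\qquad
 \|f\|_{L^{q,p}}^p=\int_0^\infty\big(t^{1/q}f^*(t)\big)^p\frac{dt}t .
\]
One has $L^{p,p}=L^p$, and $L^{q,p}\subseteq L^q$ for $p\le q$. Chebyshev's inequality gives
\begin{equation}\label{split}
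 (f_1+f_2)^*(t)\le t^{-1/q}\|f_1\|_q+\|f_2\|_\infty .
\end{equation}

Let $\mathsf K(\tau,f;L^1,L^q)=\inf\{\|f_1\|_1+\tau\|f_2\|_q:f=f_1+f_2\}$. Suppose that $1<p<q\le\infty$ and $1/p=1-\theta+\theta/q$. Then $(L^1,L^q)_{\theta,p}=L^p$. In particular, for every geometric sequence $(\tau_j)$ with ratio in $(0,1)$,
\begin{equation}\label{Kfun}
 \sum_j\big(\tau_j^{-\theta}\,\mathsf K(\tau_j,f;L^1,L^q)\big)^p\lesssim\|f\|_p^p ,
\end{equation}
with a constant depending only on $p$, $q$ and the ratio.

\end{document}
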